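\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{rem*}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The semi-idempotent theorem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the semi-idempotent theorem of Helson and Kessler from one
half-space to any finite intersection of half-spaces in an abelian group,
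with a bound on the number of cosets that depends only on the norm of the
measure and the number of half-spaces. This determines the complemented
rotation invariant subspaces of the polydisc algebra, and the bounded
rearrangements of its Taylor coefficients, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Cohen's idempotent theorem \cite{C} says that if a measure on a compact
abelian group has integer Fourier coefficients, then its Fourier transform
is a finite signed sum of indicator functions of cosets. The circle had been
treated by Helson \cite{H1}, and the finite dimensional tori by Rudin
\cite{R1}. Green and Sanders \cite{GS} proved that the number of cosets is
bounded in terms of the norm of the measure alone (see also \cite{S}).

For spaces of analytic functions one needs a stronger statement, because a
multiplier of such a space prescribes only some of the coefficients of a
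measure. Helson's semi-idempotent theorem \cite{H2} provides it on the
circle: if the coefficients of nonnegative index are integers, then they are
eventually periodic. Kessler \cite{K} obtained the corresponding result for
the positive cone of a totally ordered group. The complemented rotation
invariant subspaces of the disc algebra were determined by Rudin \cite{R3},
who also studied rearrangements of the Taylor coefficients of bounded
functions of one variable \cite{R2}.

The polydisc algebra $A(\D^n)$ leads to the same question for the orthant
$\N^n$, where $\N=\{0,1,2,\dots\}$. The orthant is the positive cone of a
partial order only, and the results above do not apply to it. The idempotent
multipliers of norm one were described by Brevig, Ortega-Cerd\`a and Seip
\cite{BOS}. We have found no solution in the literature for multipliers of
arbitrary norm when $n\ge2$, and no bound of Green--Sanders type in Kessler's
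theorem.

\medskip

Our main result settles both questions. By a \emph{polyhedron with $n$
faces} we mean an intersection of $n$ half-spaces, each of which may come
from a different order.

\begin{thm}[Semi-idempotent theorem for polyhedra]\label{thm:main}
For every $n\ge1$ and $M\ge0$ there is an integer $R=R(n,M)$ with the
following property. Let $G$ be a compact abelian group, and let $P$ be a
polyhedron with $n$ faces in its dual group $\G$. Suppose that $\mu$ is a
measure on $G$, that $\|\mu\|\le M$, and that $\wh\mu(\g)\in\Z$ for all
$\g\in P$. Then there are cosets $C_1,\dots,C_r$ in $\G$, with $r\le R$, and
a choice of signs such that
\[
 \wh\mu(\g)=\sum_{j=1}^{r}\pm\one_{C_j}(\g)\qquad\text{for all }\g\in P .
\]
\end{thm}

The bound does not depend on the group or on the shape of $P$. It holds, for
instance, for all boxes and all simplices in $\Z^d$ at once. The hypothesis on
$P$ cannot be weakened to convexity: we show at the end of the paper that the
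conclusion fails for a convex set in $\Z^3$.

For $E\subset\N^n$, let $A_E$ be the closed span in $A(\D^n)$ of the monomials
$z^k$, $k\in E$. These are all the closed rotation invariant subspaces. A map
$\beta:E\to\Z^d$ defines a \emph{substitution} on polynomials, which sends
$z^k$ to $w^{\beta(k)}$ if $k\in E$, and to $0$ otherwise. We call the
substitution \emph{affine} if $E=\N^n\cap C$ for a coset $C\subset\Z^n$, and
$\beta$ is the restriction of an affine map from $C$ to $\Z^d$.

\begin{thm}\label{thm:polydisc}
Let $n,d\ge1$.
\begin{enumerate}
\item[(a)] $A_E$ is complemented in $A(\D^n)$ if and only if $E=\N^n\cap E'$,
where $E'$ is a finite Boolean combination of cosets in $\Z^n$.
\item[(b)] A substitution $T$ is bounded from $A(\D^n)$ to $C(\T^d)$ if and
only if it is a finite signed sum of affine substitutions. At most
$R(n,\|T\|)$ terms are needed.
\end{enumerate}
\end{thm}

Like the proof of Cohen's theorem by It\^o and Amemiya \cite{IA}, our argument
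takes weak-star limits of translates of $\wh\mu$ and proceeds by induction on
$\|\mu\|$. From \cite{GS} we take the idea of running the induction on
functions that are only close to being integer valued. The obstacle is the
boundary of $P$. Translations move points out of $P$, where nothing is known
about $\wh\mu$, and a translation that moves away from one face can cross
another.

Section~\ref{sec:def} fixes the notation and states the two results that we
quote. The theorems are proved in Section~\ref{sec:proof}, where the boundary
is dealt with in Lemmas~\ref{lem:cutoff} and~\ref{lem:ramsey}. We do not use
the theorems of Cohen, Helson or Kessler.

\section{Definitions}\label{sec:def}

Throughout, $\G$ is a discrete abelian group, written additively, and $G$ is
its dual. The character of $G$ given by $\g\in\G$ is denoted by $e_\g$. Measures
on $G$ are complex and regular, and we use the convention
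$\wh\mu(\g)=\int e_\g\,d\mu$.

\begin{defn}[Polyhedra]
A polyhedron with $n$ faces is a set
\[
 P=\{\g\in\G:\ L_i(\g)\ge0,\ i=1,\dots,n\},\qquad L_i=\ell_i+a_i,
\]
where $\ell_i$ is a homomorphism from $\G$ to a totally ordered abelian group
$\Lambda_i$, and $a_i\in\Lambda_i$.
\end{defn}

The orders need not be archimedean, and the $\ell_i$ need not be injective.
Replacing $\Lambda_i$ by its divisible hull, we always assume that it is an
ordered vector space over $\Q$. An inequality containing an unquantified index
$i$ is understood to hold for $i=1,\dots,n$.

\begin{defn}[Length]
A function has \emph{length at most $R$} on a set $Y\subset\G$ if it agrees on
$Y$ with a signed sum of at most $R$ indicator functions of cosets.
\end{defn}

\begin{rem}\label{rem:compact}
The cosets, together with the empty set, are exactly the subsets of $\G$ that
are closed under $(x,y,z)\mapsto x-y+z$. They therefore form a compact subset of
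$\{0,1\}^\G$. It follows that a function which has length at most $R$ on every
finite subset of $Y$ has length at most $R$ on $Y$. Recall also that the
indicator function of a coset is the transform of a measure of norm one.
\end{rem}

The first result that we quote is the Steinitz lemma, with the constant of
Grinberg and Sevast'yanov \cite{GSe}.

\begin{prop}\label{prop:steinitz}
Any finite family of vectors in the unit ball of an $n$-dimensional real normed
space, whose sum is zero, can be ordered so that all partial sums have norm at
most $n$.
\end{prop}

\begin{defn}[Ultraproducts]
Fix a free ultrafilter $\U$ on $\N$. ``For most $m$'' means for all $m$ in some
member of $\U$. The ultraproduct of sets $X_m$ consists of the sequences $(x_m)$,
$x_m\in X_m$, two sequences being identified if they agree for most $m$. A subset
is \emph{internal} if it is the ultraproduct of subsets $Z_m\subset X_m$.
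\end{defn}

The second result is Loeb's construction \cite{L}.

\begin{prop}\label{prop:loeb}
Let $(G_m,\rho_m)$ be probability spaces, and let $\Omega$ be the ultraproduct of
the $G_m$. There are a $\sigma$-algebra on $\Omega$ and a probability measure
$\rho$ on it with the following properties. If $f_m$ are uniformly bounded
measurable functions, then $f((x_m))=\lim_\U f_m(x_m)$ is measurable and
$\int f\,d\rho=\lim_\U\int f_m\,d\rho_m$. Every measurable subset of $\Omega$
differs by a null set from an ultraproduct of measurable sets.
\end{prop}

\section{Proof of the main result}\label{sec:proof}

We shall cover the support of $\wh\mu|_P$ by cosets on each of which subtracting
a constant lowers the norm by a fixed amount.

\begin{defn}
Let $M>1/2$, $0<\eta\le1/10$ and $u:P\to\Z$ be given. A coset $C$ is \emph{good}
if there are an integer $c$ and a measure $\lambda$ such that
\[
 |c|\le M+1,\qquad \|\lambda\|\le M-\tfrac12,\qquad
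 |u-c-\wh\lambda|\le3\eta\ \text{ on }C\cap P .
\]
\end{defn}

The first two lemmas give a criterion for a coset to be good. In both of them,
$D\subset\G$ is a symmetric set containing $0$, $H$ is the subgroup that it
generates, and $w_i\in\Lambda_i$ satisfy
\[
 |\ell_i(h)|\le w_i\qquad\text{for all }h\in D .
\]

\begin{lem}\label{lem:path}
For every $g\in H$ there are $N\ge1$ and $0=g_0,g_1,\dots,g_N=g$ such that
$g_j-g_{j-1}\in D$ and
\begin{equation}\label{eq:path}
 \Bigl|\ell_i(g_j)-\frac jN\,\ell_i(g)\Bigr|\le2nw_i\qquad(1\le j\le N).
\end{equation}
In particular, for each rational $s\in[0,1]$ there is $h\in H$ with
\begin{equation}\label{eq:round}
 |\ell_i(h)-s\,\ell_i(g)|\le(2n+1)w_i .
\end{equation}
\end{lem}

\begin{proof}
Write $g=h_1+\dots+h_N$ with $h_j\in D$, and set
$v_{ij}=\ell_i(h_j)-\ell_i(g)/N$. Then $|v_{ij}|\le2w_i$ and $\sum_jv_{ij}=0$.

The rational convex hull of finitely many positive elements of $\Lambda_i$ does
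not contain $0$, so some linear functional $\Lambda_i\to\Q$ is positive on all of
them. We may therefore choose a linear functional $\pi_i$ which preserves the
signs of the finitely many elements
\[
 w_i,\qquad 2w_i\pm v_{ij},\qquad 2nw_i\pm\sum_{j\in I}v_{ij}
 \quad(I\subset\{1,\dots,N\}).
\]
Apply Proposition~\ref{prop:steinitz}, with the maximum norm, to the $N$ vectors
with coordinates $\pi_i(v_{ij})/\pi_i(2w_i)$. (If $w_i=0$, we take the $i$th
coordinate to be $0$.) The partial sums of the $h_j$ in the resulting order
satisfy \eqref{eq:path}. For \eqref{eq:round}, take $h=g_j$ with
$|j/N-s|\le1/N$, and use $|\ell_i(g)|\le Nw_i$.
\end{proof}

\begin{lem}\label{lem:cutoff}
There is a positive integer $K=K(n,M,\eta)$ with the following property. Suppose
that $\|\mu\|\le M$ and $|u-\wh\mu|\le\eta$ on $P$. Let $\nu$ be the restriction
of $\mu$ to a Borel set, let $k_0\in\G$, and let $c$ be a nonzero integer. Assume
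that
\begin{enumerate}
\item[(i)] $\int|1-e_h|\,d|\nu|\le1/2$ for all $h\in D$;
\item[(ii)] $\dist(\wh\nu(k),\Z)\le\eta$ whenever $L_i(k)\ge w_i$ for all $i$;
\item[(iii)] $L_i(k_0)\ge Kw_i$ for all $i$, and $|\wh\nu(k_0)-c|\le1/2$.
\end{enumerate}
Then the coset $C=k_0+H$ is good.
\end{lem}

\begin{proof}
Put
\[
 q=3n+2,\qquad J=\lceil 8M^2/\eta^2\rceil,\qquad K=(4n+2)q^J .
\]
By (iii), $|c|\le M+1$. We first show that
\begin{equation}\label{eq:inside}
 |\wh\nu(k)-c|\le\eta\qquad
 \text{if }k\in C\text{ and }L_i(k)\ge(2n+1)w_i\text{ for all }i .
\end{equation}
Apply Lemma~\ref{lem:path} to $g=k-k_0$. By \eqref{eq:path}, $L_i(k_0+g_j)$ is
within $2nw_i$ of a convex combination of $L_i(k_0)$ and $L_i(k)$, so it is at
least $w_i$. By (ii), $\wh\nu(k_0+g_j)$ is within $\eta$ of an integer $c_j$. By
(i), $|c_j-c_{j-1}|\le1/2+2\eta<1$, and by (iii), $c_0=c$. Hence $c_N=c$, which
proves \eqref{eq:inside}.

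To reach the points near the boundary, we multiply $\nu$ by an almost invariant
cutoff function. It is found by minimizing a norm over a convex hull, as in the
proof of the mean ergodic theorem. Fix a finite set $Y\subset C\cap P$ containing
$k_0$. Let $W_i=L_i(y_i)$, $y_i\in Y$, be the maximum of $L_i$ on $Y$. Thus
$W_i\ge Kw_i$. For rational $t>0$ put
\[
 H_t=\{h\in H:\ |\ell_i(h)|\le tW_i\text{ for all }i\}.
\]
Let $V_t$ be the convex hull of $\{e_h:h\in H_t\}$, and let
\[
 r(t)=\inf\{\|\varphi\|_2^2:\ \varphi\in V_t\},
\]
where norms of functions are taken with respect to $|\nu|$.

The function $r$ is nonincreasing, with values in $[0,M]$. So there is
$t\in\{q^{-1},\dots,q^{-J}\}$ with $r(t)\le r(qt)+M/J$. By the choice of $K$,
\begin{equation}\label{eq:margin}
 (2n+1)w_i\le tW_i/2 .
\end{equation}
Choose $\varphi\in V_t$ with $\|\varphi\|_2^2\le r(qt)+2M/J$. If
$h\in H_{(q-1)t}$, then $(\varphi+e_h\varphi)/2\in V_{qt}$, and the parallelogram
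law gives
\[
 \|\varphi-e_h\varphi\|_2^2\le4\|\varphi\|_2^2-4r(qt)\le8M/J .
\]
Our cutoff is $\tau=|\varphi|^2$. It satisfies $0\le\tau\le1$ and
$\tau\in V_{2t}$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:invariant}
 \|\tau-e_h\tau\|_1\le M\sqrt{8/J}\le\eta\qquad\text{for }h\in H_{(q-1)t}.
\end{equation}

Now let $k\in Y$, and put $g=\sum_{j=1}^n(y_j-k)\in H$. Then
$|\ell_i(g)|\le nW_i$, and since $3nt<1$,
\[
 L_i(k)+3t\,\ell_i(g)=(1-3nt)L_i(k)+3t\sum_{j=1}^nL_i(y_j)\ge3tW_i .
\]
Take $h$ as in \eqref{eq:round}, with $s=3t$. By \eqref{eq:margin},
\[
 |\ell_i(h)|\le(3n+\tfrac12)\,tW_i,\qquad L_i(k+h)\ge\tfrac52\,tW_i .
\]
The second inequality and \eqref{eq:margin} show that \eqref{eq:inside} applies
at every point of $k+h+H_{2t}$. As $\tau\in V_{2t}$, averaging gives
$|\wh{\tau\nu}(k+h)-c|\le\eta$. The first inequality shows that
\eqref{eq:invariant} applies to $h$. Therefore
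\[
 |\wh{\tau\nu}(k)-c|\le2\eta\qquad\text{for all }k\in Y .
\]

Since $c\ne0$, it follows that $\int\tau\,d|\nu|\ge1-2\eta$. The measure
$\lambda_Y=\mu-\tau\nu$ thus satisfies
\[
 \|\lambda_Y\|=\|\mu\|-\int\tau\,d|\nu|\le M-\tfrac12,\qquad
 |u-c-\wh{\lambda_Y}|\le3\eta\ \text{ on }Y .
\]
Let $Y$ increase to $C\cap P$, and take for $\lambda$ a weak-star cluster point
of the net $(\lambda_Y)$.
\end{proof}

The next two lemmas produce the measure $\nu$. An alternating sum of points of $P$
need not lie in $P$, but Ramsey's theorem supplies enough sums that do.

\begin{lem}\label{lem:ramsey}
Let $b\ge1$ be an integer, and let $\g_1,\g_2,\dots$ be an infinite sequence in
$P$. Then there are $j_0<j_1<\dots<j_{2b}$ such that
\[
 \g_{j_0}-\g_{j_1}+\g_{j_2}-\dots+\g_{j_{2b}}\in P .
\]
\end{lem}

\begin{proof}
Put $\theta=1+1/b$. By Ramsey's theorem, we may pass to a subsequence on which,
for each $i$, one of the following holds for all $j<j'$:
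\begin{enumerate}
\item[(1)] $L_i(\g_{j'})>\theta L_i(\g_j)$;
\item[(2)] $L_i(\g_j)>\theta L_i(\g_{j'})$;
\item[(3)] neither of these inequalities is true.
\end{enumerate}
Choose $r\ge1$ with $\theta^r\ge b$, and take $2b+1$ terms of the subsequence at
distance $r$ from each other. Their alternating sum has $b+1$ plus signs and $b$
minus signs, so its image under $L_i$ is the alternating sum of the images. The
first and the last term both carry a plus sign.

In case (1) the last image is at least $b$ times each of the others, and in case
(2) the first one is. In case (3), $b+1$ times the smallest image is at least $b$
times the largest. In all cases the alternating sum is nonnegative.
\end{proof}

Weak-star limits of characters, and the sets where they have modulus one, are
standard tools in the study of measure algebras; see \cite{HMP}. The point of the
following lemma is that integrality is assumed only on $P$.

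\begin{lem}\label{lem:limit}
Let $(\Omega,\rho)$ be a probability space, and let $\g\mapsto e_\g$ be a
homomorphism from $\G$ to the unimodular functions in $L^\infty(\rho)$. Let
$\Phi(f)=\int f\sigma\,d\rho$, where $\sigma\in L^\infty(\rho)$. Suppose that
$\Phi(e_\g)$ is an integer for $\g\in P$, and is nonzero for $\g$ in a set
$X\subset P$. Let $p$ be an ultrafilter on $X$, let $\chi=\lim_pe_\g$ in the
weak-star topology, and let $A=\{|\chi|=1\}$. Then:
\begin{enumerate}
\item[(a)] $\lim_p\int_A|e_\g-\chi|\,d\rho=0$.
\item[(b)] $c=\Phi(\one_A\chi)$ is a nonzero integer.
\item[(c)] For every $\eta>0$ there is an integer $b\ge1$ such that
\[
 \dist(\Phi(\one_Ae_k),\Z)\le\eta/2
\]
whenever $Z\in p$ and $k+h_1+\dots+h_b\in P$ for all $h_1,\dots,h_b\in Z-Z$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|\chi|\le1$. Part (a) follows from
\[
 \int_A|e_\g-\chi|^2\,d\rho=2\rho(A)-2\operatorname{Re}\int_Ae_\g\bar\chi\,d\rho .
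\]

For (b), we claim that $\Phi(\chi|\chi|^{2b})\in\Z$ for every integer $b\ge1$. Let
$\e>0$. Choose $\g_1,\g_2,\ldots\in X$ successively so that
\[
 |\Phi((e_{\g_j}-\chi)f)|\le\e,\qquad |\Phi((\bar e_{\g_j}-\bar\chi)f)|\le\e
\]
whenever $f$ is a product of $2b$ factors taken from
$\chi,e_{\g_1},\dots,e_{\g_{j-1}}$ and their conjugates. This is possible because
each step involves finitely many $f$. Let $k\in P$ be the alternating sum given by
Lemma~\ref{lem:ramsey}. In the product
$e_k=e_{\g_{j_0}}\bar e_{\g_{j_1}}\cdots e_{\g_{j_{2b}}}$, replace the factors by
$\chi$ or $\bar\chi$ one at a time, starting with the last. This gives
\[
 |\Phi(e_k)-\Phi(\chi|\chi|^{2b})|\le(2b+1)\e .
\]
Since $\Phi(e_k)\in\Z$ and $\e$ is arbitrary, the claim follows.

As $b\to\infty$, the integers $\Phi(\chi|\chi|^{2b})$ converge to $c$. So they
equal $c$ for all $b\ge b_0$, say. Let $\kappa$ be the image of the measure
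$\one_{\Omega\setminus A}\,\chi\sigma\,d\rho$ under the map
$|\chi|^2:\Omega\to[0,1]$. Then
\[
 \int t^b\,d\kappa(t)=\Phi(\chi|\chi|^{2b})-c=0\qquad(b\ge b_0),
\]
so $t^{b_0}\kappa=0$ by the Weierstrass theorem. Moreover $\kappa(\{0\})=0$,
because of the factor $\chi$. Hence $\kappa=0$, and
$c=\Phi(\chi)=\lim_p\Phi(e_\g)$ is a limit of nonzero integers. This proves (b).

For (c), choose $b$ so that
$\int_{\Omega\setminus A}|\chi|^{2b}|\sigma|\,d\rho\le\eta/2$. By taking $2b$
successive limits along $p$, we see that $|\chi|^{2b}$ lies in the weak-star
closure of the functions $e_{h_1+\dots+h_b}$, $h_j\in Z-Z$. For $k$ as in (c), it
follows that $\Phi(|\chi|^{2b}e_k)$ is an integer. It differs from
$\Phi(\one_Ae_k)$ by at most $\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n$. We prove the following stronger assertion for every $M$.

\medskip
\noindent $(*)_M$\quad\emph{There are $\eta_M>0$ and $R_M$ such that, for every
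group and every polyhedron $P$ with $n$ faces, the following holds. If
$u:P\to\Z$, $\|\mu\|\le M$ and $|u-\wh\mu|\le\eta_M$ on $P$, then $u$ has length at
most $R_M$ on $P$.}
\medskip

If $M\le1/2$, we take $\eta_M=1/4$, which forces $u=0$. Let $M>1/2$ and assume
$(*)_{M-1/2}$. Good cosets will be understood with respect to $M$ and
\[
 \eta=\min\{\tfrac13\eta_{M-1/2},\tfrac1{10}\}.
\]

\medskip
\noindent\emph{Claim. There is an integer $m\ge1/\eta$, depending only on $n$, $M$
and $\eta$, with the following property. If $u:P\to\Z$, $\|\mu\|\le M$ and
$|u-\wh\mu|\le1/m$ on $P$, then every finite subset of $\{u\ne0\}$ can be covered
by at most $m$ good cosets.}
\medskip

We first deduce $(*)_M$, with $\eta_M=1/m$. Let $C$ be a good coset, with
associated $c$ and $\lambda$. On $P$, the integer valued function $(u-c)\one_C$ is
within $3\eta$ of $\wh\lambda\one_C$, which is the transform of a measure of norm
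at most $M-1/2$. By the induction hypothesis, $u\one_C$ has length at most
$R_{M-1/2}+M+1$ on $P$. Given a finite set $Y\subset P$, cover $Y\cap\{u\ne0\}$ by
good cosets $C_1,\dots,C_r$ with $r\le m$. On $Y$,
\[
 u=\sum_{j=1}^ru\one_{C_j}\prod_{j'<j}(1-\one_{C_{j'}}).
\]
An intersection of cosets is a coset or is empty. So $u$ has length at most
$2^m(R_{M-1/2}+M+1)$ on $Y$, and by Remark~\ref{rem:compact} the same is true on
$P$.

\medskip

It remains to prove the claim. Suppose that it fails. For each $m\ge1/\eta$ we then
have a counterexample $\G_m,P_m,u_m,\mu_m$, with a finite set
$X_m\subset\{u_m\ne0\}$ that cannot be covered by $m$ or fewer good cosets.

\medskip
\noindent\emph{Step 1: passage to the limit.}
Let $\G$, $\Lambda_i$, $L_i$, $P$ and $X$ be the ultraproducts of the corresponding
objects. Then $P$ is a polyhedron with $n$ faces in $\G$. Since the $X_m$ are
finite, each $L_i$ attains a maximum and a minimum on every nonempty internal
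subset of $X$.

Write $d\mu_m=\sigma_m\,d\rho_m$, where $\rho_m$ is a probability measure and
$|\sigma_m|\le M$. Proposition~\ref{prop:loeb} gives a probability space
$(\Omega,\rho)$, a function $\sigma$, and functions $e_\g$ for $\g=(\g_m)\in\G$,
such that
\[
 \Phi(e_\g)=\int e_\g\sigma\,d\rho=\lim_\U\wh{\mu_m}(\g_m).
\]
This number is an integer for $\g\in P$, and is nonzero for $\g\in X$.

Call an internal set $Z\subset X$ \emph{small} if $Z_m$ is contained in a good
coset for most $m$. By assumption, $X$ is not a finite union of small sets. Hence
there is an ultrafilter $p$ on $X$ that contains no small set. We shall reach a
contradiction by finding a small set in $p$.

Let $\chi$, $A$, $c$ and $b$ be given by Lemma~\ref{lem:limit}. Up to a null set,
$A$ is an ultraproduct of Borel sets $A_m$. Let $\nu_m$ be the restriction of
$\mu_m$ to $A_m$, so that $\Phi(\one_Ae_k)=\lim_\U\wh{\nu_m}(k_m)$ for $k\in\G$.
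With $K$ as in Lemma~\ref{lem:cutoff}, put
\[
 B=Kb,\qquad \delta=\frac1{3nB},\qquad \e=\frac1{8nB}.
\]

\medskip
\noindent\emph{Step 2: choice of $Z$.}
By Lemma~\ref{lem:limit}(a), the set of $\g\in X$ with
$M\int_A|e_\g-\chi|\,d\rho<\e/4$ belongs to $p$. Fix one such element $\g^*$. The
whole set is contained in the ultraproduct of the sets
\[
 \Bigl\{x\in X_m:\ \int|e_x-e_{\g_m^*}|\,d|\nu_m|\le\e/2\Bigr\},
\]
so this ultraproduct, which we call $Z^*$, is also in $p$.

Say that an index $i$ is \emph{flat} if $p$ contains an internal set on which
$\max L_i\le(1+\delta)\min L_i$. Choose such a set for each flat index, and let $Z$
be the intersection of these sets with $Z^*$. Then $Z$ is internal, $Z\in p$, and
\begin{gather}
 \int|1-e_h|\,d|\nu_m|\le\e\qquad(h\in Z_m-Z_m,\ \text{most }m),\label{eq:steps}\\
 |\Phi(\one_Ae_\g)-c|\le\e\qquad(\g\in Z).\label{eq:value}
\end{gather}
Let $S_i=L_i(x_i)$, $x_i\in Z$, be the maximum of $L_i$ on $Z$, and let
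\[
 o_i=S_i-\min_ZL_i,\qquad w_i=b\,o_i .
\]

\medskip
\noindent\emph{Step 3: a point far from all the faces.}
Suppose that $i$ is not flat. The set $\{\g\in Z:L_i(\g)\ge S_i/(2n)\}$ is covered
by finitely many internal sets of the form
\[
 \{\g\in Z:\ (1+\delta)^{-j-1}S_i\le L_i(\g)\le(1+\delta)^{-j}S_i\},
\]
and none of these is in $p$. We can therefore fix $\g\in Z$ such that
$L_i(\g)<S_i/(2n)$ for all indices $i$ that are not flat. Put
\[
 k_0=\g+2B\sum_{j=1}^n(x_j-\g).
\]
If $i$ is flat, then $L_i(\g)\ge o_i/\delta$, and so
\[
 L_i(k_0)\ge3nB\,o_i-2nB\,o_i\ge B\,o_i .
\]
If $i$ is not flat, then
\[
 L_i(k_0)\ge2BS_i-2nB\,L_i(\g)\ge BS_i\ge B\,o_i .
\]
Thus $L_i(k_0)\ge Kw_i$ for every $i$. Also, $k_0-\g$ is a sum of $2nB$ elements of
$Z-Z$, so \eqref{eq:steps} and \eqref{eq:value} give
\[
 |\Phi(\one_Ae_{k_0})-c|\le(2nB+1)\e\le\tfrac38 .
\]

\medskip
\noindent\emph{Step 4: conclusion.}
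We check that, for most $m$, Lemma~\ref{lem:cutoff} applies to $u_m$, $\mu_m$,
$\nu_m$, $c$, the set $D=Z_m-Z_m$, and the $m$th components of $w_i$ and $k_0$. We
have $|\ell_i|\le o_i\le w_i$ on $Z-Z$. Condition (i) follows from
\eqref{eq:steps}, and (iii) from Step 3. If (ii) failed for most $m$, the points at
which it fails would define an element $k\in\G$ with
\[
 L_i(k)\ge b\,o_i\ \text{ for all }i,\qquad \dist(\Phi(\one_Ae_k),\Z)\ge\eta .
\]
This contradicts Lemma~\ref{lem:limit}(c).

So, for most $m$, the lemma gives a good coset. It contains $Z_m$, because
$k_0-\g$ is a finite sum of elements of $Z-Z$. Hence $Z$ is small, although
$Z\in p$. This contradiction proves the claim and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polydisc}]
(a) Suppose that there is a bounded projection onto $A_E$. Averaging it over
rotations, as in \cite{R3}, gives a bounded operator $Q$ with
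$Qz^k=\one_E(k)z^k$. By the Hahn--Banach theorem, the functional
$f\mapsto Qf(1,\dots,1)$ is given by a measure $\mu$ on $\T^n$, and
$\wh\mu=\one_E$ on $\N^n$. By Theorem~\ref{thm:main}, $\one_E$ agrees on $\N^n$ with
a finite signed sum $v$ of indicator functions of cosets. We take $E'=\{v=1\}$.
Conversely, if $E'$ is a finite Boolean combination of cosets, then $\one_{E'}$ is
the transform of a measure. It is therefore a bounded multiplier, and it projects
$A(\D^n)$ onto $A_E$.

(b) Consider an affine substitution with coset $C=k_0+H$. For $w\in\T^d$, the map
$h\mapsto w^{\beta(k_0+h)-\beta(k_0)}$ is a character of $H$, so it equals
$h\mapsto z^h$ for some $z\in\T^n$. Since $\one_C$ is a multiplier of norm one,
affine substitutions are contractions.

Now let $T$ be a bounded substitution, and let $u$ be the indicator function of the
graph of $\beta$ in $P=\N^n\times\Z^d$. This set is a polyhedron with $n$ faces. For
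a trigonometric polynomial $F(z,w)=\sum_{(k,l)\in P}c_{kl}z^kw^l$ we have
\[
 \Bigl|\sum_{(k,l)\in P}u(k,l)c_{kl}\Bigr|
 =\Bigl|\int_{\T^d}\bigl(TF(\cdot,w)\bigr)(\bar w)\,dw\Bigr|
 \le\|T\|\,\|F\|_\infty .
\]
Hence $u=\wh\mu$ on $P$ for a measure with $\|\mu\|\le\|T\|$. Apply
Theorem~\ref{thm:main}, and split the resulting sum as $v_1+v_2$, where $v_1$
collects the cosets whose subgroups meet $\{0\}\times\Z^d$ only in $0$. These cosets
are graphs of affine maps.

Fix $k\in\N^n$. The function $v_2(k,\cdot)=u(k,\cdot)-v_1(k,\cdot)$ has finite
support. It is also a signed sum of indicator functions of cosets of infinite
subgroups of $\Z^d$, and hence the transform of a singular measure. So it vanishes.
Thus $u=v_1$ on $P$, which is the required decomposition of $T$.
\end{proof}

\begin{rem*}
Theorem~\ref{thm:main} is false for general convex sets, even with no bound on the
number of cosets. Let $P$ be the set of lattice points in the closed convex hull of
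$\{(t,t^2,t^3):t\ge0\}$. Put $t_j=10^j$ and $\g_j=(t_j,t_j^2,t_j^3)$. For
$J\subset\N$, consider the following average of Riesz products on $\T^3$:
\[
 \mu_J=2\int_\T\bar\zeta\,\prod_{j\in J}
 \bigl(1+\operatorname{Re}(\zeta\bar e_{\g_j})\bigr)\,d\zeta ,
\]
where $d\zeta$ is normalized arc length. Then $\|\mu_J\|\le2$, and
$\wh{\mu_J}(\g_j)=1$ for $j\in J$. All other nonzero coefficients occur at points
$k=\sum\e_j\g_j$ with at least three terms, where $\e_j=\pm1$ and $\sum\e_j=1$.

No such $k$ lies in $P$. Otherwise $\sum\e_jf(t_j)\ge0$ for every polynomial $f$ of
degree at most three that is nonnegative on $[0,\infty)$. Let $a>a'$ be the two
largest $t_j$ that occur. The choice $f(t)=t$ shows that $a$ carries a plus sign, so
the remaining signs add up to zero. The choice $f(t)=t(t-a)^2$ shows that $a'$
carries a plus sign. But then $f(t)=(t-a)^2$ gives
\[
 \sum\e_jf(t_j)=-\sum_{t_j<a}\e_jt_j(2a-t_j)\le-\tfrac{19}{10}aa'+\tfrac29aa'<0 .
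\]

So on $P$, the transform $\wh{\mu_J}$ is the indicator function of
$\{\g_j:j\in J\}$. There are uncountably many sets $J$, and only countably many
finite signed sums of cosets in $\Z^3$. Restricting this example to the convex hulls
of $\g_0,\dots,\g_N$ and using Remark~\ref{rem:compact}, we also see that $R(n,2)$
cannot be bounded independently of $n$.
\end{rem*}

\begin{rem*}
Our proof gives no explicit value of $R(n,M)$, whereas explicit bounds are known
when $P=\G$ (\cite{GS}, \cite{S}). Dirichlet kernels show that the growth in $M$ is
at least exponential. We expect that the faces do not change the general form of the
bound.
\end{rem*}

\begin{conj*}
There is an absolute constant $\alpha$ such that Theorem~\ref{thm:main} holds with
$R(n,M)\le\exp(C_nM^\alpha)$ for all $M\ge1$, where $C_n$ depends only on $n$.
\end{conj*}

\end{document}
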